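\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title[Pluripolarity and the CR equations]{Pluripolarity and the tangential Cauchy--Riemann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pluripolar sets, CR functions, Rad\'o's theorem, polynomial hulls}
\subjclass[2020]{Primary: 32U30, 32V10; secondary: 32E20, 32D20}
\begin{abstract}
We prove that a continuous function on a smooth generic submanifold of
$\C^n$, of any codimension, is a CR function if its graph is pluripolar.
The same argument gives Rad\'o's theorem for CR functions in every
codimension. We also establish an Andreotti--Frankel theorem for
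pluripolar sets and deduce that a pluripolar topological surface in $\C^2$
is a complex curve.
\end{abstract}
\maketitle

\section{Introduction}
A subset of $\C^n$ is {\it pluripolar} when it lies in the $-\infty$ locus
of a plurisubharmonic (psh) function other than the constant $-\infty$.
The model is a complex hypersurface, and a basic problem is to decide how
much of this model survives in general. Graphs are the usual test. For a
function $f$ on $M\subset\C^n$ and for $Z\subset M$ put
$$\Gamma_f(Z)=\{(m,f(m)):\,m\in Z\}\subset\C^{n+1}.$$

Over the unit circle $S$ little survives. Although a smooth graph may fail
to be pluripolar \cite{DF}, Coman, Levenberg and Poletsky \cite{CLP} showed
that quasianalytic functions, some of them nowhere differentiable, have
pluripolar graphs. They concluded that differences of two continuous
functions with pluripolar graphs fill all of $C(S)$. Over an open set the
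situation is the opposite. Answering a question of Nishino, Shcherbina
\cite{Sh} proved that a continuous function with pluripolar graph is then
holomorphic.

The circle and the open sets are the two extreme types of {\it generic}
manifolds (see Section \ref{S:facts} for the terminology). Our main result
covers all types.

\begin{Theorem}\label{T:main}
Let $M\subset\C^n$ be a $C^\infty$ generic submanifold and let $f:M\to\C$
be continuous. If $\Gamma_f(M)$ is pluripolar, then $f$ is a CR function.
More generally, if $f$ is CR outside a closed set $Z\subset M$ and
$\Gamma_f(Z)$ is pluripolar, then $f$ is CR on $M$.
\end{Theorem}

For instance, a continuous function with pluripolar graph over the unit
sphere of $\C^n$, $n\ge2$, extends holomorphically to the ball. We do not
use \cite{Sh}, and for open $M$ we get a short new proof of Shcherbina's
theorem. By \cite{DF} a CR function need not have a pluripolar graph. The
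correct converse is the following characterization, which for $M=S$ is the
local form of the decomposition in \cite{CLP}.

\begin{Corollary}\label{C:diff}
A continuous function on $M$ is CR if and only if it is locally the
difference of two continuous functions with pluripolar graphs.
\end{Corollary}

Since $\C^n\times E$ is pluripolar for polar $E\subset\C$, the second part
of Theorem \ref{T:main} contains Rad\'o's theorem for CR functions.

\begin{Corollary}\label{C:rado}
A continuous function $f$ on $M$ which is CR outside $f^{-1}(0)$ is CR on
$M$. The same holds with any closed polar set in place of $\{0\}$.
\end{Corollary}

Rad\'o's theorem was proved for hypersurfaces, under weaker smoothness
assumptions, by Rosay and Stout \cite{RS} and Chirka \cite{Ch}, and for
locally solvable vector fields by Hounie and Tavares \cite{HT}. We know of
no earlier proof for general manifolds of higher codimension.

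The reason behind these results is topological. If $Y\subset X$ are
polynomially convex compact sets in $\C^N$, then the \v Cech cohomology
$H^k(X,Y)$, with integer coefficients, vanishes for $k>N$. The real ball
and its boundary show that $k=N$ must be excluded. Inside a complex
hypersurface one gains a degree, and the same turns out to be true inside
any pluripolar set.

\begin{Theorem}\label{T:top}
Let $Y\subset X$ be polynomially convex compact sets in $\C^N$, $N\ge2$. If
$X\setminus Y$ is pluripolar, then $H^k(X,Y)=0$ for all $k\ge N$.
\end{Theorem}

\begin{Corollary}\label{C:dim}
If $X\subset\C^N$ is a compact pluripolar set and the polynomials are dense
in $C(X)$, then the topological dimension of $X$ is at most $N-1$.
\end{Corollary}

\begin{Corollary}\label{C:surf}
A pluripolar subset of $\C^2$ which is a topological surface without
boundary is a complex curve, possibly with cusps.
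\end{Corollary}

Corollary \ref{C:dim} is a version without smoothness of the fact that
totally real $N$-manifolds are not pluripolar. Related bounds for peak sets
and boundary pluripolar sets are due to Stout \cite{St1} and Nilsson
\cite{Ni}. Corollary \ref{C:surf} removes from Shcherbina's theorem in
$\C^2$ the assumption that the surface is a graph.

Our last result concerns sets without interior. Pluripolar subsets of a
generic manifold of class $C^2$ have measure zero; this goes back to
Sadullaev \cite{Sa}, see also \cite{SZ}. For class $C^1$, Edigarian and
Wiegerinck \cite{EW} showed that their complements are nowhere plurithin.

\begin{Theorem}\label{T:meas}
A pluripolar subset of a generic $C^1$ submanifold of $\C^N$ has zero
surface measure. Consequently, if $f\in C^1(M)$ and $\Gamma_f(Z)$ is
pluripolar for some $Z\subset M$, then $f$ satisfies the tangential
Cauchy--Riemann equations almost everywhere on $Z$.
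\end{Theorem}

Section \ref{S:facts} lists the classical results that we use. In Section
\ref{S:crit} we show that a graph is not pluripolar if a polynomial map
wraps its boundary around the real sphere (Theorem \ref{T:crit}). The proof
integrates high powers of a polynomial which is nonnegative on $\R^N$ and
small on the pluripolar set. It draws on the quadratic phase of Baouendi
and Treves \cite{BT} and on the positivity behind P\'olya's estimate of
capacity by Hankel determinants. In Section \ref{S:cr} we construct such a
polynomial map from any small analytic disk along which $f$ does not
extend, and this yields Theorem \ref{T:main}. Sections \ref{S:top} and
\ref{S:meas} contain the proofs of Theorems \ref{T:top} and \ref{T:meas}.

\section{Basic definitions and facts}\label{S:facts}
By Josefson's theorem, pluripolarity is a local property. It is preserved
by countable unions and by complex conjugation. Nonempty open subsets of
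$\R^N$ are not pluripolar in $\C^N$. Pluripolar sets have Hausdorff
dimension, hence topological dimension, at most $2N-2$. See \cite{K} for
these matters. A polynomial map $\Psi:\C^N\to\C^N$ takes pluripolar sets to
pluripolar sets, because it is locally biholomorphic off its critical set
and its critical values lie in a proper algebraic set. The polynomial hull
$\widehat K$ of a compact set coincides with its hull with respect to the
psh functions on $\C^N$ \cite{St2}. In particular, $\widehat K$ is
pluripolar if $K$ is.

A real submanifold $M\subset\C^n$ is {\it generic} if each of its tangent
spaces spans $\C^n$ over $\C$. Near a given point, in suitable affine
coordinates,
\begin{equation}\label{e:M}
M=\{(z,w)\in\C^p\times\C^d:\ \im w=\phi(z,\re w)\},
\end{equation}
where $\phi(0)=0$ and $d\phi(0)=0$. We use $z$ and $s=\re w$ as coordinates
on $M$. There are unique vector fields
$\overline L_j=\partial/\partial\bar z_j+\sum_kb_{jk}\,\partial/\partial s_k$,
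$1\le j\le p$, which annihilate $w$. A continuous function $f$ on a
$C^\infty$ manifold $M$ is {\it CR} if $\overline L_jf=0$ in the sense of
distributions for all $j$. For $p=0$ this is no condition. The
Baouendi--Treves theorem \cite{BT} says that a continuous function is CR
exactly when it is locally a uniform limit of holomorphic polynomials.

Let $U$ be the unit disk and let $p=1$. For $(a,t,r)$ near the origin of
$\C\times\R^d\times\R$ we have the {\it Bishop disks}
\begin{equation}\label{e:disk}
A(\zeta)=A(\zeta;a,t,r)=(a+r\zeta,W(\zeta)).
\end{equation}
Here $W$ is continuous on $\overline U$ and holomorphic in $U$,
$A(S)\subset M$ and $\re W(0)=t$. The function $W$ depends smoothly on
$(a,t,r)$ in the uniform norm, and $W\equiv t+i\phi(a,t)$ when $r=0$. These
disks are obtained by applying the implicit function theorem in
$C^{1/2}(S)$ to the equation $\re W=t-\mathcal H[\phi(a+r\zeta,\re W)]$,
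where $\mathcal H$ is harmonic conjugation (see \cite{BER}).

Wermer's maximality theorem \cite{W} states that if $F\in C(S)$ has no
holomorphic extension to $U$, then the polynomials in $\zeta$ and $F$ are
dense in $C(S)$.

The following facts are needed only in Section \ref{S:top}.
\begin{enumerate}
\item[(A)] If $X\subset\C^N$ is compact and polynomially convex, then
$H^k(X)=0$ for $k\ge N$ (\cite{AN}, see also \cite{St2}).
\item[(B)] A pseudoconvex open set $\Omega\subset\C^N$ has the homotopy
type of a CW complex of dimension at most $N$ (Andreotti--Frankel). Every
continuous map from $\Omega$ to a complex homogeneous manifold is homotopic
to a holomorphic map (Grauert). See \cite{F}.
\item[(C)] A compact set $X\subset\C^N$ has dimension less than $k$ if and
only if $H^k(X,Y)=0$ for all closed $Y\subset X$ \cite{HW}.
\item[(D)] A continuous open map from a surface to $\C$ with totally
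disconnected fibers is holomorphic in suitable local topological charts
(Sto\"\i low, see \cite{LP}).
\end{enumerate}

\section{A criterion for non-pluripolarity}\label{S:crit}
Let $N\ge2$. We write $\xi=x+iy$ for a point of $\C^N$ and set
$$Q(\xi)=\xi_1^2+\dots+\xi_N^2,\qquad T=\{\re Q>1\},\qquad
\Sigma=\{x\in\R^N:\,|x|=2\}.$$
For $\rho>2$ let $B_\rho$ be the closed ball of radius $\rho$ about the
origin and let $T_\rho=\overline T\cap B_\rho$. We have
$\re Q=|x|^2-|y|^2$. So shrinking $y$ to $0$ and then moving radially
deforms each of $T$, $T_\rho$ and $\operatorname{int}T_\rho$ onto $\Sigma$.
The {\it degree} of a map $\Phi$ from an $(N-1)$-sphere into $T$ is the
degree of $\re\Phi/|\re\Phi|$. We denote by $K^*$ the complex conjugate of
a set $K$, and we put $P^*(\xi)=\overline{P(\bar\xi)}$.

\begin{Lemma}\label{L:real}
Let $K\subset B_\rho$ be a compact pluripolar set and let $H$ be the
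polynomial hull of $K\cup K^*\cup T_\rho$. Then there is a point
$x_0\in\R^N\setminus H$ with $|x_0|<1$, and there is a polynomial $G$ such
that
$$G\ge0\ \text{ on }\R^N,\qquad G(x_0)>1,\qquad |G|<1\ \text{ on }H.$$
\end{Lemma}

\begin{proof}
Take a psh function $u\not\equiv-\infty$ on $\C^N$ with $u=-\infty$ on
$K\cup K^*$ and $u\le0$ on $B_\rho$. Choose a real point $x_0$ with
$|x_0|<1$ and $u(x_0)>-\infty$. For small $\varepsilon>0$ the psh function
$\varepsilon u-\re Q$ is at most $-1$ on $K\cup K^*\cup T_\rho$ and exceeds
$-1$ at $x_0$. Thus $x_0\notin H$. Let $P$ be a polynomial with
$|P(x_0)|>1$ and $|P|<1$ on $H$. Since $H^*=H$, we can take $G=PP^*$.
\end{proof}

In the next theorem $M\subset\C^{N-1}$ is a $C^\infty$ manifold of the form
(\ref{e:M}) with $p=1$ and $d=N-2$, so that $\dim M=N$. We let $C\subset M$
be the product of a closed disk in the variable $z$ and a closed ball in
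the variable $s$.

\begin{Theorem}\label{T:crit}
Let $f$ be continuous on $M$ and CR outside a closed set $Z$. Suppose that
for some polynomial map $\Psi:\C^N\to\C^N$ the map $\Phi=\Psi(z,w,f)$ sends
$\partial C$ into $T$ with degree $\kappa\ne0$. Then $\Gamma_f(Z\cap C)$ is
not pluripolar.
\end{Theorem}

\begin{proof}
Assume the contrary. Then $K=\Phi(Z\cap C)$ is compact and pluripolar.
Choose $\rho>2$ with $\Phi(C)\subset\operatorname{int}B_\rho$. Take $G$
from Lemma \ref{L:real} and fix $c<c'<1$ with $|G|<c$ on $K\cup T_\rho$.
The compact set
$$C'=\{m\in C:\,|G(\Phi(m))|\ge c\}$$
is disjoint from $Z\cup\partial C$. There is $\delta>0$ with the following
property. If $\tilde f$ is continuous and $|\tilde f-f|<\delta$ on $C$,
then $\tilde\Phi=\Psi(z,w,\tilde f)$ maps $\partial C$ into
$\operatorname{int}T_\rho$ with degree $\kappa$, and
$|G\circ\tilde\Phi|\le c'$ on $C\setminus C'$.

Cover $C'$ by finitely many open sets
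$V_i\Subset\operatorname{int}C\setminus Z$, on each of which $f$ is the
uniform limit of polynomials $p_{ij}$, $j\ge1$, with $|p_{ij}-f|<\delta$.
Take smooth functions $\chi_i\ge0$ with compact support in $V_i$ such that
$\chi=1-\sum_i\chi_i$ is nonnegative and vanishes near $C'$. Fix a smooth
function $f_0$ with $|f_0-f|<\delta$ on $C$, and define
$$f_j=\chi f_0+\sum_i\chi_ip_{ij}\quad(j\ge1),\qquad
\Phi_j=\Psi(z,w,f_j)\quad(j\ge0).$$
Then $|f_j-f|<\delta$ on $C$, and $\Phi_j=\Phi_0$ near $\partial C$.

Let $\omega=dz\wedge dw_1\wedge\dots\wedge dw_d$ and
$d\xi=d\xi_1\wedge\dots\wedge d\xi_N$, and let $J$ be the Jacobian of
$\Psi$. Since $\omega\wedge dp_{ij}=0$, we have for $j\ge1$
$$\Phi_j^*d\xi=J(z,w,f_j)\,\omega\wedge
\Big(d(\chi f_0)+\sum_ip_{ij}\,d\chi_i\Big).$$
These forms are bounded on $C$ uniformly in $j$. On $C'$ the bracket equals
$\sum_i(p_{ij}-f)\,d\chi_i$, so there they tend to $0$ uniformly.

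The form $G^kd\xi$ is closed, hence exact, on $\C^N$. By Stokes' theorem
$$I_k=\int_C\Phi_j^*(G^kd\xi)$$
does not depend on $j$. Split the integral over $C'$ and $C\setminus C'$
and let $j\to\infty$ with $k$ fixed. This gives
$|I_k|\le\text{const}\cdot(c')^k$, with a constant independent of $k$. Thus
$I_k\to0$.

On the other hand, the cycle $\Phi_0(\partial C)-\kappa\Sigma$ bounds a
smooth chain $\sigma$ in $\operatorname{int}T_\rho$. Using Stokes' theorem
again, we get
$$I_k=\kappa\int_{|x|\le2}G(x)^k\,dx+\int_\sigma G^k\,d\xi.$$
The last integral tends to $0$, because $|G|<c$ on $\sigma$. The first one
tends to $+\infty$, because $G\ge0$ on $\R^N$ and $G(x_0)>1$. This is a
contradiction.
\end{proof}

\section{Graphs over generic manifolds}\label{S:cr}
We begin with the case $p=1$. After a dilation we may assume that the
function $\phi$ in (\ref{e:M}) is defined for $|z|<2$, $|s|<2$ and that
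\begin{equation}\label{e:small}
|\phi|\le\tfrac1{10},\qquad |\phi(z,s)-\phi(z,s')|\le\tfrac12|s-s'|.
\end{equation}

\begin{Proposition}\label{P:disk}
Let $f$ be continuous on $M$ and CR outside a closed set $Z$, and let
$\Gamma_f(Z)$ be pluripolar. If $A$ is a disk {\rm(\ref{e:disk})} with
$r>0$, $|a|+r\le1$ and $|W|\le1/10$, then $f\circ A|_S$ extends
holomorphically to $U$.
\end{Proposition}

\begin{proof}
Replacing $z$ by $(z-a)/r$ does not affect (\ref{e:small}), so we assume
that $a=0$ and $r=1$. Let $C=\{|z|\le1,\ |s|\le1\}\subset M$.

Suppose that there is no extension. By Wermer's theorem there is a
polynomial $R$ such that $g=R(z,f)$ satisfies $|g-\bar z|<1/2$ on $A(S)$.
Hence the functions $g_\theta=(1-\theta)g+\theta\bar z$, $0\le\theta\le1$,
satisfy
\begin{equation}\label{e:g}
4\re(zg_\theta)>2\quad\text{on }A(S).
\end{equation}

Consider the map $h=w-W(z)$ from $C$ to $\C^d$. (If $d=0$ it is absent and
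$\partial C=A(S)$.) We claim that
\begin{equation}\label{e:h}
|\im h|\le\tfrac12|\re h|\ \text{ on }\partial C,\qquad
\re h\ne0\ \text{ on }\partial C\setminus A(S).
\end{equation}
Indeed, if $|z|=1$, then $W(z)=s'+i\phi(z,s')$ with $s'=\re W(z)$, and the
claim follows from the second inequality in (\ref{e:small}). If $|s|=1$,
then $|\im h|\le1/5$ and $|\re h|\ge9/10$.

For $\lambda>0$ define maps of $C$ into $\C^N$, $N=d+2$, by
$$\Phi^\theta=\big(z+g_\theta,\ -i(z-g_\theta),\ \lambda h\big).$$
By (\ref{e:h}), on $\partial C$ we have
$$\re Q(\Phi^\theta)=\re\Big(4zg_\theta+\lambda^2\sum_kh_k^2\Big)
\ge4\re(zg_\theta)+\tfrac34\lambda^2|\re h|^2.$$
By (\ref{e:g}) and (\ref{e:h}), $|\re h|$ is bounded away from zero on the
compact subset of $\partial C\times[0,1]$ where $4\re(zg_\theta)\le2$. So
we can fix $\lambda$ such that $\Phi^\theta(\partial C)\subset T$ for all
$\theta$. The map
$$\re\Phi^1=\big(2\re z,\ 2\im z,\ \lambda(s-\re W(z))\big)$$
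is injective on $C$ and vanishes at an interior point. Therefore $\Phi^1$,
and with it $\Phi^0$, has degree $\pm1$ on $\partial C$.

In the definition of $\Phi^0$ we now replace $W$ by a polynomial map
sufficiently close to it on $\overline U$. The resulting map still sends
$\partial C$ into $T$ with degree $\pm1$, and it has the form $\Psi(z,w,f)$
with a polynomial map $\Psi$. This contradicts Theorem \ref{T:crit}.
\end{proof}

To pass from disks to the differential equation we use a lemma of Morera
type, which is proved at the end of the section.

\begin{Lemma}\label{L:morera}
Let $p=1$ and $f\in C(M)$. If $f\circ A|_S$ extends holomorphically to $U$
for all disks {\rm(\ref{e:disk})} with $(a,t,r)$ near the origin and $r>0$,
then $f$ is CR near the origin.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
The first assertion is the case $Z=M$ of the second, and the second is
local. For $p=0$ there is nothing to prove. For $p=1$ it follows from
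Proposition \ref{P:disk} and Lemma \ref{L:morera}.

Let $p\ge2$, and let $u\not\equiv-\infty$ be psh on $\C^{n+1}$ with
$u=-\infty$ on $\Gamma_f(Z)$. Fixing $z'=(z_2,\dots,z_p)$ in (\ref{e:M})
gives a generic manifold $M_{z'}\subset\C^{1+d}$, whose only
Cauchy--Riemann field is $\overline L_1$. By the Baouendi--Treves theorem
$f$ is CR on $M_{z'}\setminus Z$. For almost every $z'$ the restriction of
$u$ to the corresponding slice of $\C^{n+1}$ is not identically $-\infty$.
For such $z'$ the case $p=1$ gives $\overline L_1f=0$ on $M_{z'}$. By
Fubini's theorem $\overline L_1f=0$ on $M$. The other fields are treated in
the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:diff}]
One implication is Theorem \ref{T:main}. For the other we use the classical
splitting of a function into two Bernstein quasianalytic parts, as in
\cite{CLP}. Let $f$ be a uniform limit of polynomials on a compact
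neighborhood $C\subset M$ of a given point. Put $p_0=0$. Choose inductively
numbers $1\le m_0\le m_1\le\dots$ and polynomials $p_j$ so that
$$j+\sum_{i\le j}|p_i(\zeta)|\le e^{m_j}\ \text{ for }\zeta\in\C^n,\
|\zeta|\le j,\qquad\|f-p_{j+1}\|_C\le e^{-2^jm_j}.$$
Split the series $f=\sum_{i\ge1}(p_i-p_{i-1})$ into the sum $F$ of its odd
terms and the sum of its even terms. For odd $j$ let $q_j$ be the sum of
the odd terms with $i\le j$. Then $\|F-q_j\|_C\le2e^{-2^jm_j}$. In the
series
$$u(\zeta,\eta)=\sum_{j\ \rm odd}\frac{\log|\eta-q_j(\zeta)|}{2^jm_j}$$
the $j$-th term is at most $2^{-j}$ on the ball of radius $j$, so $u$ is
psh on $\C^{n+1}$. It is finite at $(\zeta,F(\zeta)+1)$ for $\zeta\in C$,
and it equals $-\infty$ on $\Gamma_F(C)$. The same reasoning applies to
$F-f$, the negative of the even part.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:morera}]
Write $\overline L=\overline L_1$ and $m=(a,t+i\phi(a,t))$, and let $(1,b)$
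span the complex tangent line of $M$ at $m$. Put
$\dot W=\partial_rW|_{r=0}$. For $\zeta\in S$ both $(\zeta,\dot W(\zeta))$
and $\zeta(1,b)$ are tangent to $M$ at $m$. Hence
$(I+i\partial_s\phi(a,t))^{-1}(\dot W(\zeta)-b\z)$ is real on $S$. Being
holomorphic, it is constant, and the constant is $0$ because
$\re\dot W(0)=0$. So for $F\in C^1(M)$
\begin{equation}\label{e:der}
\partial_r\big[F(A(\zeta))\big]_{r=0}
=\zeta\,LF(m)+\bar\zeta\,\overline LF(m),\qquad\zeta\in S.
\end{equation}

Let $\psi$ be a test function supported near the origin of $\C\times\R^d$.
For $F\in C(M)$ set
$$I_r(F)=\frac1{2\pi}\int_0^{2\pi}\!\!\int\psi(a,t)\,
F\big(A(e^{i\theta};a,t,r)\big)\,e^{i\theta}\,da\,dt\,d\theta,$$
where $da\,dt$ is Lebesgue measure. In the coordinates $(z,s)$ the map
$(a,t)\mapsto A(e^{i\theta};a,t,r)$ is the identity for $r=0$. For small
$|r|$ it is therefore a diffeomorphism near the support of $\psi$,
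uniformly in $\theta$. Changing variables, we obtain $I_r(F)=\int Fk_r$,
where $k_r(z,s)$ is smooth in $(z,s,r)$, has support in a fixed compact
set, and does not depend on $F$. By (\ref{e:der}),
$$\int F\,\partial_rk_r|_{r=0}=\int\psi\,\overline LF,\qquad F\in C^1(M).$$
Thus $\partial_rk_r|_{r=0}={}^t\overline L\psi$, where ${}^t\overline L$ is
the formal transpose. By hypothesis $I_r(f)=0$ for all small $r>0$.
Differentiating at $r=0$ gives $\int f\,{}^t\overline L\psi=0$.
\end{proof}

\section{The topology of pluripolar sets}\label{S:top}
We return to the notation of Section \ref{S:crit}.

\begin{Lemma}\label{L:ext}
If $H$ is as in Lemma \ref{L:real}, then the restriction map
$H^{N-1}(H)\to H^{N-1}(T_\rho)\cong{\mathbb Z}$ is onto.
\end{Lemma}

\begin{proof}
Let $D=\R^N\cap B_\rho$. The set $H\cup D$ is polynomially convex. This is
an observation of Smirnov and Chirka (see \cite{St2}), and we recall the
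proof. A point $a\in B_\rho\setminus(H\cup D)$ is not real, and
$\bar a\notin H$. By the Oka--Weil theorem there is a polynomial $P_0$ with
$|P_0|<1/4$ on $H$, $|P_0(a)-i|<1/4$ and $|P_0(\bar a)+i|<1/4$. For
$P=(P_0+P_0^*)/2$ we have $\im P<1/4$ on $H\cup D$ and $\im P(a)>3/4$. So
$a$ is not in the hull of $H\cup D$.

Now $H^N(H\cup D)=0$ by (A), and $H^{N-1}(D)=0$. The Mayer--Vietoris
sequence shows that $H^{N-1}(H)\to H^{N-1}(H\cap D)$ is onto. Lemma
\ref{L:real} gives
$$\Sigma\subset H\cap D\subset\R^N\setminus\{x_0\},\qquad|x_0|<1.$$
Hence a generator of $H^{N-1}(\Sigma)$ extends to $H\cap D$ and then to
$H$. It remains to recall that $T_\rho$ deforms onto $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:top}]
By (A) and the exact sequence of the pair, it suffices to show that every
class $\alpha\in H^{N-1}(Y)$ extends to $X$.

The class $\alpha$ is defined on some pseudoconvex neighborhood $\Omega$ of
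$Y$. The Eilenberg--MacLane space $K({\mathbb Z},N-1)$ can be built from
$\Sigma$ by attaching cells of dimension greater than $N$. By (B) and
cellular approximation, $\alpha$ is therefore the pullback of a generator
under a continuous map $\Omega\to\Sigma$. The quadric $\{Q=4\}$ contains
$\Sigma$, lies in $T$, and is homogeneous under $SO(N,\C)$. By (B) our map
is homotopic in $T$ to a holomorphic one, which we approximate on $Y$ by a
polynomial map $\Psi$. For large $\rho$ we then have
$$\Psi(Y)\subset T,\qquad\Psi(X)\subset B_\rho,\qquad
\alpha=(\Psi|_Y)^*\iota,$$
where $\iota$ generates $H^{N-1}(T_\rho)$.

The compact set $K=\Psi(X)\setminus T$ lies in $\Psi(X\setminus Y)$, so it
is pluripolar. By Lemma \ref{L:ext}, $\iota$ extends to the corresponding
hull $H$, which contains $\Psi(X)$. The pullback of this extension under
$\Psi|_X$ extends $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dim}]
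The polynomials are dense in $C(Y)$ for every closed $Y\subset X$, so all
these sets are polynomially convex. Apply Theorem \ref{T:top} and (C). For
$N=1$ the statement is classical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:surf}]
The question is local, so we may assume that the surface $X$ is
homeomorphic to a disk. Let $V\Subset X$ be relatively open, let
$\partial V$ be its boundary in $X$, and let $X_1$ and $Y$ be the
polynomial hulls of $\overline V$ and $\partial V$. In the exact sequence
$$H^2(X_1,Y)\to H^2(\overline V\cup Y,Y)\to H^3(X_1,\overline V\cup Y)$$
the first group vanishes by Theorem \ref{T:top}, and the last one because
$\dim X_1\le2$. The middle group is $H^2_c(V\setminus Y)$, which is nonzero
unless the open planar set $V\setminus Y$ is empty. Thus
$V\subset\widehat{\partial V}$.

It follows that no smooth strictly psh function has a local maximum on $X$.
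Otherwise the real part of its Levi polynomial would have a strict local
maximum at the same point, which is incompatible with
$V\subset\widehat{\partial V}$.

Let $u\not\equiv-\infty$ be psh on $\C^2$ with $u=-\infty$ on $X$. Choose
the origin so that $u(0)>-\infty$. After shrinking $X$ and a linear change
of coordinates, $\xi_1\ne0$ on $X$. Put $z=\xi_2/\xi_1$. The fibers of
$z|_X$ are polar subsets of lines through the origin, so they are totally
disconnected. Hence every $e\in X$ has arbitrarily small neighborhoods
$V\Subset X$ with $z(e)\notin z(\partial V)$. If $b\in\C$ is closer to
$z(e)$ than to $z(\partial V)$, then $b\in z(V)$. For otherwise
$|z-b|^{-2}+\varepsilon|\xi|^2$, with small $\varepsilon>0$, would attain
its maximum over $\overline V$ in $V$. So $z|_X$ is open.

By (D) there is a chart $\tau$ centered at $e$ in which $z=z(e)+\tau^k$.
Near any point with $\tau\ne0$ the coordinate $\xi_1$ is a continuous
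function of $z$ with pluripolar graph. It is holomorphic by Theorem
\ref{T:main}. Therefore $\tau\mapsto(\xi_1,z\xi_1)$ is an injective
holomorphic parametrization of $X$ near $e$, the singularity at $\tau=0$
being removable.
\end{proof}

\section{Subsets of positive measure}\label{S:meas}
Here we compare the growth of a psh function on consecutive scales. The
argument is in the spirit of the iteration of doubling indices used for the
propagation of smallness \cite{LM}. In this section $|\cdot|$ is the
maximum norm and $x,y\in\R^N$.

There is a constant $c_N$ such that
\begin{equation}\label{e:L1}
\int_{|y|\le1}|v(y)|\,dy\le c_N\,\Big|\sup_{|\xi|\le1}v\Big|
\end{equation}
for every psh function $v\le0$ on the polydisk $\{|\xi|<8\}$. Indeed, the
sub-mean value inequality bounds the integral of $|v|$ over $\{|\xi|\le3\}$
by a multiple of the right hand side. So the same bound holds for $|v(a)|$
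at some point $a$ with $|a_j-i|\le1/2$ for all $j$. Now estimate $v(a)$
from above by the product of the harmonic measures of the half-disks
$\{|\xi_j|<3,\ \im\xi_j>0\}$. This product dominates a fixed multiple of
$dy$ on $[-1,1]^N$.

\begin{proof}[Proof of Theorem \ref{T:meas}]
Fix an integer $l\ge c_N$ and let $\lambda=8^{-l}$. Let
$u\not\equiv-\infty$ be psh on $\C^N$. By a linear change of coordinates, a
dilation and Fubini's theorem, it suffices to prove the following. If
$\Phi:\{|x|\le4\}\to\C^N$ is a map such that $\Phi(x)-x$ is
$\lambda$-Lipschitz, then $u\circ\Phi$ is finite almost everywhere on
$\{|x|\le1\}$.

The function $\mu(x,r)=\sup\{u(\xi):\,|\xi-\Phi(x)|\le r\}$ is increasing
and convex in $\log r$. So $\nu(x,r)=\mu(x,8r)-\mu(x,r)$ is nonnegative and
\begin{equation}\label{e:conv}
l\,\nu(x,\lambda r)\le\mu(x,r)-\mu(x,\lambda r)\le l\,\nu(x,r).
\end{equation}
Let $|x|\le3$, $r\le1$ and $v(\xi)=u(\Phi(x)+r\xi)-\mu(x,8r)$. For
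$|y|\le1$ the point $\Phi(x)+ry$ lies within $\lambda r$ of $\Phi(x+ry)$.
Hence
$$\mu(x+ry,r)-\mu(x+ry,\lambda r)\le\mu(x,8r)-u(\Phi(x)+ry)=|v(y)|.$$
Together with (\ref{e:L1}) and (\ref{e:conv}) this yields
$$\int_{|y|\le1}\nu(x+ry,\lambda r)\,dy\le\frac{c_N}{l}\,\nu(x,r)
\le\nu(x,r).$$
Take $r=\lambda^k$ and integrate over $|x|\le1+2\lambda^k$. If $J_k$
denotes the integral of $\nu(x,\lambda^k)$ over this cube, we obtain
$2^NJ_{k+1}\le J_k$. Since $J_0<\infty$ and $\mu(x,r)\to u(\Phi(x))$ as
$r\to0$, it follows from (\ref{e:conv}) that
$$\int_{|x|\le1}\big(\mu(x,1)-u(\Phi(x))\big)\,dx\le l\sum_kJ_k<\infty.$$
This proves the first assertion. The second one follows, because the graph
of $f$ is generic in $\C^{n+1}$ over the open set where some
$\overline L_jf\ne0$.
\end{proof}

{\bf Final remarks.} Corollary \ref{C:rado} holds for the continuous
solutions of any smooth locally integrable structure. Locally such a
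structure has first integrals $w=s+i\phi(t,s)$, where $t\in\R^p$,
$s\in\R^d$ and $\partial_s\phi(0)=0$. By a standard device, its solutions
are the CR functions independent of $\im z$ on the generic manifold
$\{\im w=\phi(\re z,\re w)\}$.

We do not know whether Corollary \ref{C:surf} extends to pluripolar
topological manifolds of dimension $2N-2$ in $\C^N$ when $N\ge3$.

\end{document}
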